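\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\pid}{pid}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the structure of $\mathcal L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\cL_1$-space is obtained from spaces $L_1(\mu)$ by taking kernels of quotient maps finitely many times. In particular, a separable space $X$ is an $\cL_1$-space if and only if there is a finite exact sequence $0\to X\to L_1\to\dots\to L_1\to 0$. The reason is that an $\cL_{1,\lambda}$-space has pure injective dimension at most $\lambda-1$. This bound is exact: if a separable $\cL_1$-space is not isomorphic to a complemented subspace of $L_1$, then its best $\cL_1$-constant over all renormings is an integer, namely its dimension plus one. Every integer $n\geq2$ occurs. For $\cL_\infty$-spaces the situation is different: every real number $\lambda>1$ occurs as a best constant. It follows that neither the separable $\cL_1$-spaces nor the separable $\cL_\infty$-spaces have a complementably universal member.
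\end{abstract}

\maketitle

\section{Preliminaries}

All spaces are real Banach spaces, and each space is regarded as a subspace of its bidual. We write $\simeq$ for isomorphism, $B_X$ for the closed unit ball of $X$ and $d$ for the Banach--Mazur distance. Following Lindenstrauss and Pe\l czy\'nski \cite{LP}, $X$ is an \emph{$\cL_{p,\lambda}$-space} if each of its finite dimensional subspaces lies in a subspace $F$ with $d(F,\ell_p^{m})\leq\lambda$, where $m=\dim F$. It is an $\cL_p$-space if this holds for some $\lambda$, and an $\cL_{p,\lambda+}$-space if it holds with every constant greater than $\lambda$. By the usual small perturbation argument, $X$ is an $\cL_{p,\lambda+}$-space as soon as, for every $\lambda'>\lambda$, each finite subset of $X$ is arbitrarily close to a subspace $F$ with $d(F,\ell_p^m)\leq\lambda'$.

An \emph{$L$-space} is a space isometric to some $L_1(\mu)$, and $L_1$ stands for $L_1[0,1]$. Biduals, $\ell_1$-sums and ultraproducts of $L$-spaces are $L$-spaces, and $L$-spaces are $\cL_{1,1+}$-spaces. A separable subspace of an $L$-space lies in a separable subspace that is an $L$-space, and the latter is isometric to a norm one complemented subspace of $L_1$. The property that matters most here is that every $L$-space $L$ admits a projection $\Pi$ of $L^{**}$ onto $L$ such that
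\begin{equation}\label{Lproj}
\|\zeta\|=\|\Pi\zeta\|+\|\zeta-\Pi\zeta\|\qquad(\zeta\in L^{**}).
\end{equation}
See \cite[Chapter IV]{HWW} for this fact and for its use in the study of subspaces of $L_1$.

A space is an \emph{ultrasummand} if it is complemented in its bidual. Dual spaces and $L$-spaces are ultrasummands, and so are complemented subspaces and finite direct sums of ultrasummands.

A sequence of spaces and operators is exact if the range of each operator is the kernel of the next one. A short exact sequence $0\to Y\to X\to Z\to0$ \emph{locally splits} \cite{Kal} when the adjoint sequence splits. Equivalently, the inclusion $Y\to Y^{**}$ extends to an operator $X\to Y^{**}$. In that case every operator from $Y$ into an ultrasummand extends to $X$, and so the sequence splits if $Y$ is an ultrasummand.

Lindenstrauss and Rosenthal \cite{LR} proved that $X$ is an $\cL_1$-space if and only if $X^*$ is injective. We will use the following consequences without further mention. Complemented subspaces of $\cL_1$-spaces are $\cL_1$-spaces. If $0\to Y\to X\to Z\to0$ is exact and $X$ is an $\cL_1$-space, then the sequence locally splits if and only if $Z$ is an $\cL_1$-space, and then $Y$ is an $\cL_1$-space as well. We also need the next factorization, which goes back to \cite{LP}.

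\begin{lemma}\label{fact}
Let $X$ be an $\cL_{p,\lambda}$-space with $p=1$ or $p=\infty$. There are a space $L$ and operators $A:X\to L$ and $B:L\to X^{**}$ with $BAx=x$ for all $x\in X$ and $\|A\|\|B\|\leq\lambda$, where $L$ is an $L$-space if $p=1$ and a $C(K)$-space if $p=\infty$. If $p=1$ and $X$ is separable, one can take $L=L_1$.
\end{lemma}

\begin{proof}
The subspaces $F\subset X$ with $d(F,\ell_p^{\dim F})\leq\lambda$ are directed by inclusion. Let $\mathcal U$ be an ultrafilter containing their order filter, and choose isomorphisms $A_F:F\to\ell_p^{\dim F}$ with $\|A_F\|\leq\lambda$ and $\|A_F^{-1}\|\leq1$. The ultraproduct $L=[\ell_p^{\dim F}]_{\mathcal U}$ is of the required kind \cite{Hei}. Put $Ax=[A_Fx]$, with $A_Fx=0$ when $x\notin F$, and let $B[y_F]$ be the weak$^*$ limit of $A_F^{-1}y_F$ along $\mathcal U$. For the last assertion, replace $L$ by a separable $L$-space containing $A(X)$ and embed that space in $L_1$ as a norm one complemented subspace.
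\end{proof}

Thus every $\cL_1$-space $X$ sits in a locally split sequence $0\to X\to L\to Z\to 0$ in which $L$ is an $L$-space and $Z$ is again an $\cL_1$-space.

\begin{definition}
Put $\Sigma X=X^{**}/X$, $\Sigma^0X=X$ and $\Sigma^{n+1}X=\Sigma(\Sigma^nX)$. The \emph{pure injective dimension} $\pid(X)$ is the least $n\geq0$ for which $\Sigma^nX$ is an ultrasummand, or $\infty$ if there is none.
\end{definition}

Dimensions of this kind were introduced for Banach spaces by Wodzicki \cite{Wod}; see \cite[Section 5]{CCG}. If $U$ is an ultrasummand then so is $\Sigma U$, since it is isomorphic to a complemented subspace of $U^{**}$. Hence $\pid(X)\leq n$ if and only if $\Sigma^nX$ is an ultrasummand. The dimension is an isomorphic invariant, and
\[
\pid(X\oplus Y)=\max\{\pid(X),\pid(Y)\}.
\]
It can be computed with other ultrasummands in place of $X^{**}$, by the usual Schanuel argument.

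\begin{lemma}\label{shift}
If $0\to X\to U\to Z\to0$ locally splits and $U$ is an ultrasummand, then $\pid(Z)=\max\{\pid(X)-1,0\}$.
\end{lemma}

\begin{proof}
Regard $X$ as a subspace of $U$ and let $\Delta=\{(x,-x):x\in X\}\subset U\oplus X^{**}$. By the hypotheses, the identity of $X$ extends to operators $B:U\to X^{**}$ and $C:X^{**}\to U$. The automorphisms $(u,\xi)\mapsto(u,\xi+Bu)$ and $(u,\xi)\mapsto(u+C\xi,\xi)$ of $U\oplus X^{**}$ carry $\Delta$ onto $X\oplus 0$ and $0\oplus X$, respectively. Therefore
\[
Z\oplus X^{**}\simeq(U\oplus X^{**})/\Delta\simeq U\oplus\Sigma X,
\]
and $\pid(Z)=\pid(\Sigma X)$.
\end{proof}

Given an operator $T:X\to X$, we write $T\sim I$ if $I-T$ extends to an operator $X^{**}\to X$. These operators form a convex set, and $T\sim I$ whenever $I-T$ factors through an ultrasummand. Let $q:X^{**}\to\Sigma X$ be the quotient map. An operator $V$ on $X^{**}$ with $V(X)\subset X$ induces an operator $\overline V$ on $\Sigma X$, defined by $\overline Vq=qV$.

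\begin{lemma}\label{induced}
Let $V$ be an operator on $X^{**}$ such that $V(X)\subset X$ and $V|_X\sim I$. Then $\overline V\sim I$. If moreover $\|\overline V\|<1$, then $X$ is an ultrasummand.
\end{lemma}

\begin{proof}
Let $N:X^{**}\to X$ extend $I-V|_X$. The operator $I-V-N$ on $X^{**}$ vanishes on $X$, so it equals $Sq$ for some $S:\Sigma X\to X^{**}$. Since $qN=0$, we get $qS=I-\overline V$. Thus $I-\overline V$ factors through the ultrasummand $X^{**}$. If $\|\overline V\|<1$, then $S(I-\overline V)^{-1}$ is a right inverse of $q$.
\end{proof}

\section{Structure results for $\cL_1$-spaces}

For $1<p<\infty$ the $\cL_p$-spaces have a global description: leaving Hilbert spaces aside, they are the spaces isomorphic to complemented subspaces of some $L_p(\mu)$ \cite{LP,LR}. This fails for $p=1$. Lindenstrauss showed that the kernel of a quotient map $\ell_1\to L_1$ is an $\cL_1$-space which is not an ultrasummand \cite{L64}, and that repeating the construction yields infinitely many isomorphism types \cite{L70}. Johnson and Lindenstrauss \cite{JL} then found a continuum of types. Kernels of quotient maps defined on $\cL_1$-spaces were studied further by Kalton and Pe\l czy\'nski \cite{KP}, and their approximation properties by Figiel, Johnson and Pe\l czy\'nski \cite{FJP} and by Castillo and Moreno \cite{CM}. The way locally split sequences are compared in \cite{CM} was our starting point.

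The global structure theorems that we know of need a constant close to $1$. The $\cL_{1,1+}$-spaces are the $L$-spaces \cite{LP}. For $\lambda$ close to $1$, Zippin \cite{Zip} proved that the $\cL_{1,\lambda}$-subspaces of $\ell_1$ are isomorphic to $\ell_1$, and Alspach and Johnson \cite{AJ} proved that those of $L_1(\mu)$ are complemented; see also \cite{Als}. We treat arbitrary $\lambda$ and show that taking kernels, as Lindenstrauss did, produces all $\cL_1$-spaces.

The plan is to follow the factorization of Lemma \ref{fact} along $X,\Sigma X,\Sigma^2X,\dots$ At each step the decomposition \eqref{Lproj} splits off one more operator $T\sim I$, while the sum of the norms at each unit vector stays at most $\lambda$. After enough steps an average of these operators has norm less than $1$.

\begin{definition}
Let $k\geq0$ be an integer. A \emph{$(k,\lambda)$-system} on $X$ consists of an $L$-space $L$ and operators $A:X\to L$, $B:L\to X^{**}$ and $T_0,\dots,T_k:X\to X$ such that:
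\begin{enumerate}
\item[(a)] $T_i\sim I$ for $0\leq i\leq k$;
\item[(b)] $\|B\|\leq1$ and $BAx=T_0x$ for all $x\in X$;
\item[(c)] $\|Ax\|+\sum_{i=1}^k\|T_ix\|\leq\lambda\|x\|$ for all $x\in X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{step}
If $X$ has a $(k,\lambda)$-system, then $\Sigma X$ has a $(k+1,\lambda)$-system. If in addition $\lambda<k+2$, then $X$ is an ultrasummand.
\end{lemma}

\begin{proof}
Let $\Pi:L^{**}\to L$ be as in \eqref{Lproj}, and define operators on $X^{**}$ by
\[
V_0=B\Pi A^{**},\qquad V_i=T_i^{**}\quad(1\leq i\leq k).
\]
Each $V_i$ extends $T_i$, also for $i=0$. By Lemma \ref{induced}, $\overline V_i\sim I$ on $\Sigma X$ for $0\leq i\leq k$.

The operator $\Pi A^{**}-A^{**}:X^{**}\to L^{**}$ vanishes on $X$. So there is an operator $A':\Sigma X\to L^{**}$ with
\[
A'q\xi=\Pi A^{**}\xi-A^{**}\xi\qquad(\xi\in X^{**}).
\]
Put $B'=(qB)^{**}:L^{**}\to(\Sigma X)^{**}$. It has norm at most $1$ and agrees with $qB$ on $L$. By (b) we have $qBA=0$, and therefore
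\begin{equation}\label{newb}
B'A'q\xi=qB\Pi A^{**}\xi-(qBA)^{**}\xi=\overline V_0q\xi .
\end{equation}

Condition (c) says that $x\mapsto(Ax,T_1x,\dots,T_kx)$ has norm at most $\lambda$ as an operator into $L\oplus_1X\oplus_1\dots\oplus_1X$. Passing to its second adjoint,
\[
\|A^{**}\xi\|+\sum_{i=1}^k\|V_i\xi\|\leq\lambda\|\xi\|\qquad(\xi\in X^{**}).
\]
On the other hand, \eqref{Lproj} and $\|B\|\leq1$ give
\[
\|A^{**}\xi\|=\|A'q\xi\|+\|\Pi A^{**}\xi\|\geq\|A'q\xi\|+\|V_0\xi\|.
\]
Combine these inequalities, use $\|\overline V_iq\xi\|\leq\|V_i\xi\|$, and take the infimum over all $\xi$ with $q\xi=z$. The result is
\begin{equation}\label{newc}
\|A'z\|+\sum_{i=0}^k\|\overline V_iz\|\leq\lambda\|z\|\qquad(z\in\Sigma X).
\end{equation}
By \eqref{newb} and \eqref{newc}, the $L$-space $L^{**}$ and the operators $A'$, $B'$ and
\[
T_0'=T_{k+1}'=\overline V_0,\qquad T_i'=\overline V_i\quad(1\leq i\leq k)
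\]
form a $(k+1,\lambda)$-system on $\Sigma X$.

For the second assertion, let
\[
V=\frac{2V_0+V_1+\dots+V_k}{k+2}.
\]
Then $V(X)\subset X$, and $V|_X\sim I$ by convexity. From \eqref{newb} we have $\|\overline V_0z\|\leq\|A'z\|$, so \eqref{newc} yields $\|\overline V\|\leq\lambda/(k+2)$. If $\lambda<k+2$, Lemma \ref{induced} shows that $X$ is an ultrasummand.
\end{proof}

\begin{theorem}\label{main}
If $X$ is isomorphic to a complemented subspace of an $\cL_{1,\lambda}$-space, then $\pid(X)\leq\lambda-1$.
\end{theorem}

\begin{proof}
The dimension does not increase on passing to a complemented subspace, so we may assume that $X$ is an $\cL_{1,\lambda}$-space. Lemma \ref{fact} provides a $(0,\lambda)$-system on $X$, with $T_0=I$. By Lemma \ref{step}, $\Sigma^kX$ has a $(k,\lambda)$-system for every $k$. For $k=\lfloor\lambda\rfloor-1$ we have $\lambda<k+2$, and so $\Sigma^kX$ is an ultrasummand.
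\end{proof}

To see that the estimate cannot be improved for any given space, we need to know that taking a kernel adds at most $1$ to the constant, up to renorming.

\begin{lemma}\label{kernel}
Let $0\to X\to L\stackrel{\rho}{\to}Z\to0$ be exact, where $L$ is an $L$-space and $Z$ is isomorphic to an $\cL_{1,\lambda+}$-space. Then $X\oplus\ell_1(\Gamma)$ is isomorphic to an $\cL_{1,(\lambda+1)+}$-space for some set $\Gamma$, which can be taken countable if $Z$ is separable.
\end{lemma}

\begin{proof}
We may assume that $Z$ is an $\cL_{1,\lambda+}$-space, that $\|\rho\|\leq1$ and that $X=\ker\rho$. Let $(z_\gamma)_{\gamma\in\Gamma}$ be a dense family in $B_Z$ in which each term is repeated infinitely often, and define $p:\ell_1(\Gamma)\to Z$ by $pe_\gamma=z_\gamma$. Put
\[
M=L\oplus_1\ell_1(\Gamma),\qquad Q(f,a)=\rho f+pa,\qquad Y=\ker Q.
\]
Then $\|Q\|\leq1$. If $\tilde p:\ell_1(\Gamma)\to L$ is a lifting of $p$, the map $(x,a)\mapsto(x-\tilde pa,a)$ is an isomorphism of $X\oplus\ell_1(\Gamma)$ onto $Y$. We check that $Y$ is an $\cL_{1,(\lambda+1)+}$-space.

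Fix $\lambda'>\lambda$, $\delta>0$ and $y_1,\dots,y_r\in Y$. Using simple functions, choose a finite set $\Gamma_0\subset\Gamma$, a subspace $E\subset L\oplus_1\ell_1(\Gamma_0)$ isometric to some $\ell_1^m$, and $f_i\in E$ with $\|f_i-y_i\|<\delta$. The space $Q(E)$ lies in a subspace $G\subset Z$ having a basis $g_1,\dots,g_l$ with
\[
\|g_j\|<1,\qquad\sum_j|a_j|\leq\lambda'\Big\|\sum_ja_jg_j\Big\|.
\]
The family $(z_\gamma)_{\gamma\notin\Gamma_0}$ is still dense in $B_Z$. Hence each $g_j$ is the image under $p$ of a vector of norm at most $1$ supported outside $\Gamma_0$. This gives an operator $s:G\to\ell_1(\Gamma\setminus\Gamma_0)\subset M$ with $Qsg=g$ and $\|s\|\leq\lambda'$.

For $f\in E$ the vector $f-sQf$ belongs to $Y$. Its two terms are disjointly supported, so
\[
\|f\|\leq\|f-sQf\|\leq(1+\lambda')\|f\|.
\]
Thus $F=\{f-sQf:f\in E\}\subset Y$ satisfies $d(F,\ell_1^m)\leq1+\lambda'$. Finally, $\|Qf_i\|=\|Q(f_i-y_i)\|<\delta$, whence $\dist(y_i,F)\leq(1+\lambda')\delta$.
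\end{proof}

\begin{theorem}\label{structure}
Let $n\geq1$ be an integer. The following are equivalent for a Banach space $X$:
\begin{enumerate}
\item $X$ is isomorphic to a complemented subspace of an $\cL_{1,\lambda}$-space for some $\lambda<n+2$.
\item $X$ is an $\cL_1$-space and $\pid(X)\leq n$.
\item There is an exact sequence
\[
0\longrightarrow X\longrightarrow M_0\longrightarrow M_1\longrightarrow\cdots\longrightarrow M_n\longrightarrow0
\]
in which every $M_i$ is an $L$-space.
\item $X\oplus\ell_1(\Gamma)$ is isomorphic to an $\cL_{1,(n+1)+}$-space for some set $\Gamma$.
\end{enumerate}
If $X$ is separable, one can take every $M_i$ equal to $L_1$ in {\rm(3)}, and omit $\ell_1(\Gamma)$ in {\rm(4)}.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (4)$\Rightarrow$(1) is clear.

(2)$\Rightarrow$(3). Starting with $Z_0=X$, Lemma \ref{fact} provides locally split sequences
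\begin{equation}\label{pieces}
0\longrightarrow Z_i\longrightarrow M_i\longrightarrow Z_{i+1}\longrightarrow0\qquad(0\leq i<n)
\end{equation}
in which the $M_i$ are $L$-spaces and the $Z_i$ are $\cL_1$-spaces. By Lemma \ref{shift}, $Z_n$ is an ultrasummand. By Lemma \ref{fact} it is then isomorphic to a complemented subspace of an $L$-space $L$. The $L$-space $M_n=\ell_1(L)$ contains a complemented copy of $\ell_1(Z_n)$, so $Z_n\oplus M_n\simeq M_n$. Replace the last sequence in \eqref{pieces} by
\[
0\longrightarrow Z_{n-1}\longrightarrow M_{n-1}\oplus_1M_n\longrightarrow Z_n\oplus M_n\simeq M_n\longrightarrow0
\]
and splice. If $X$ is separable, we can use $L_1$ at each application of Lemma \ref{fact}, and both $\ell_1(L_1)$ and $L_1\oplus_1L_1$ are isometric to $L_1$.

(3)$\Rightarrow$(4). Cut the sequence into short exact sequences \eqref{pieces} with $Z_0=X$ and $Z_n=M_n$. We show by descending induction that $Z_i\oplus\ell_1(\Gamma_i)$ is isomorphic to an $\cL_{1,(n-i+1)+}$-space for some $\Gamma_i$. For $i=n$ take $\Gamma_n$ empty. For the inductive step apply Lemma \ref{kernel} to
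\[
0\longrightarrow Z_i\longrightarrow M_i\oplus_1\ell_1(\Gamma_{i+1})\longrightarrow Z_{i+1}\oplus\ell_1(\Gamma_{i+1})\longrightarrow0 .
\]

If $X$ is separable we may take all $M_i=L_1$, and then $\Gamma_0$ can be taken countable. An infinite dimensional $\cL_1$-space contains a complemented copy of $\ell_1$ \cite{LP}, so in that case $X\oplus\ell_1(\Gamma_0)\simeq X$. A finite dimensional space is isomorphic to some $\ell_1^m$.
\end{proof}

Every $\cL_1$-space satisfies (1) for some $n$, and the kernel of a quotient map between $\cL_1$-spaces is an $\cL_1$-space. We therefore have:

\begin{corollary}\label{class}
The $\cL_1$-spaces form the smallest class of Banach spaces that contains the $L$-spaces and is closed under isomorphisms and under taking kernels of quotient maps between its members. A separable space $X$ is an $\cL_1$-space if and only if there is a finite exact sequence $0\to X\to L_1\to\dots\to L_1\to0$.
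\end{corollary}

For an $\cL_p$-space $X$, define its best constant by
\[
\Lambda_p(X)=\inf\{\lambda:X\text{ is isomorphic to an }\cL_{p,\lambda}\text{-space}\}.
\]

\begin{theorem}\label{integer}
Let $X$ be a separable $\cL_1$-space that is not isomorphic to a complemented subspace of $L_1$. Then
\[
\Lambda_1(X)=\pid(X)+1 .
\]
In particular $\Lambda_1(X)$ is an integer. Every integer greater than $1$ is the best constant of a subspace of $\ell_1$: if $D_0=L_1$ and $D_{n+1}$ is the kernel of a quotient map $\ell_1\to D_n$, then $\pid(D_n)=n$ and $\Lambda_1(D_n)=n+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{fact}, $X$ is not an ultrasummand, so $n=\pid(X)\geq1$. Theorem \ref{main} shows that $n$ is finite and that $\Lambda_1(X)\geq n+1$. By Theorem \ref{structure}, $X$ is isomorphic to an $\cL_{1,(n+1)+}$-space.

The $D_n$ are the spaces of \cite{L70}. They are $\cL_1$-spaces, and the sequences $0\to D_{n+1}\to\ell_1\to D_n\to0$ locally split. We have $\pid(D_0)=0$ and $\Lambda_1(D_0)=1$. Suppose that $\pid(D_n)=n$. Then $D_n$ is not isomorphic to a complemented subspace of $\ell_1$: for $n=0$ because $L_1$ does not embed in $\ell_1$, and for $n\geq1$ because $D_n$ is not an ultrasummand. So the sequence does not split, and $D_{n+1}$ is not an ultrasummand. Lemma \ref{shift} now gives $\pid(D_{n+1})=n+1$, and the first part gives the constant.
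\end{proof}

For the spaces left out, the complemented subspaces of $L_1$, Theorem \ref{structure} with $n=1$ gives $\Lambda_1(X)\leq2$. Our argument does not determine the value in that case.

The space $L_p$ is complementably universal for the separable $\cL_p$-spaces when $1<p<\infty$ \cite{LP}. The next corollary shows that no $\cL_1$-space can play this role for $p=1$. It also has a homological side. The $\cL_1$-spaces are the flat Banach spaces \cite{Wod,CCG}, and every module over a ring has a flat cover \cite{BEE}. An \emph{$\cL_1$-precover} of $Y$ is an operator $\pi:F\to Y$, with $F$ an $\cL_1$-space, through which every operator from an $\cL_1$-space into $Y$ lifts.

\begin{corollary}\label{nouniversal}
No $\cL_1$-space, separable or not, contains complemented copies of all the spaces $D_n$. The subspace $Y=(\sum_{n\geq1}D_n)_{\ell_1}$ of $\ell_1$ has no $\cL_1$-precover.
\end{corollary}

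\begin{proof}
By Theorems \ref{main} and \ref{integer}, an $\cL_{1,\lambda}$-space contains no complemented copy of $D_n$ when $n>\lambda-1$. Suppose that $\pi:F\to Y$ is a precover. Let $u_n:D_n\to F$ lift the inclusion $D_n\to Y$, and let $P_n:Y\to D_n$ be the coordinate projection. Then $P_n\pi u_n$ is the identity of $D_n$, so $F$ contains a complemented copy of every $D_n$.
\end{proof}

Wodzicki observed that for each $n$ there is an $\cL_1$-space $X$ with $\Ext^n(X,X)\neq0$; see \cite[Section 4]{CCG}, to which we also refer for the functors $\Ext^n$. No single $\cL_1$-space does this for all $n$.

\begin{corollary}
If $X$ is an $\cL_{1,\lambda}$-space and $F$ is any $\cL_1$-space, then $\Ext^n(F,X)=0$ for every integer $n>\lambda-1$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1(4)]{CCG}, $\Ext^j(F,U)=0$ for all $j\geq1$ and every ultrasummand $U$. The homology sequence of $0\to Y\to Y^{**}\to\Sigma Y\to0$ then gives $\Ext^{j+1}(F,Y)=\Ext^j(F,\Sigma Y)$ for all $j\geq1$ and all $Y$. With $k=\pid(X)<n$ we get $\Ext^n(F,X)=\Ext^{n-k}(F,\Sigma^kX)=0$.
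\end{proof}

The proof of Lemma \ref{step} is also valid for complex scalars, and all it requires of $L$ is that $L$ and its iterated biduals satisfy \eqref{Lproj}. Preduals of von Neumann algebras do so \cite[Chapter IV]{HWW}. Hence $\pid(X)\leq\lambda-1$ whenever the inclusion $X\to X^{**}$ factors through such a predual with constant $\lambda\geq1$.

\section{The dual problem for $\cL_\infty$-spaces}

The statement dual to Corollary \ref{class} would make every $\cL_\infty$-space a quotient of a $C(K)$-space. This is known to be false, because of the $\cL_\infty$-spaces with the Schur property constructed by Bourgain and Delbaen \cite{BD} and by Bourgain and Pisier \cite{BP}. It remains to see what happens with the best constants and with universal spaces. For constants equal to $1$ there is a positive result of Wojtaszczyk \cite{Woj}: the Gurari\u{\i} space is complementably universal for the separable isometric preduals of $L$-spaces. We show that $\Lambda_\infty$ takes all real values greater than $1$. The examples come from the Bourgain--Pisier construction, which we recall in a convenient form. What we add is a compactness theorem for operators into them.

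Fix $\lambda>1$ and put $\eta=1/\lambda$. We define finite dimensional polyhedral spaces $X_1\subset X_2\subset\cdots$ and cubes $Q_n\subset X_n$. Let $X_1=\R$ and $Q_1=[-1,1]$. Given $X_n$, identify it with a proper linear subspace of some $\R^m$ in such a way that $\|x\|_\infty=\lambda\|x\|$ for $x\in X_n$. Let $Q_{n+1}=[-1,1]^m$, and let $X_{n+1}$ be $\R^m$ with unit ball $\operatorname{conv}(B_{X_n}\cup Q_{n+1})$. Since
\begin{equation}\label{cube}
Q_{n+1}\cap X_n=\eta B_{X_n},
\end{equation}
the inclusion $X_n\subset X_{n+1}$ is isometric and $Q_{n+1}\subset B_{X_{n+1}}\subset\lambda Q_{n+1}$. Therefore the completion $\mathfrak X_\lambda$ of $\bigcup_nX_n$ is a separable, infinite dimensional $\cL_{\infty,\lambda+}$-space.

Write $|f|_n=\sup_{x\in Q_n}|f(x)|$, so that $\|f\|=\sup_n|f|_n$ for $f\in\mathfrak X_\lambda^*$. By a \emph{cylinder} we mean a set
\[
C(f,n)=\{g\in B_{\mathfrak X_\lambda^*}:g|_{X_n}=f|_{X_n}\},\qquad\|f\|\leq1 .
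\]
If $g\in C(f,n)$ and $m\geq n$, then $C(g,m)\subset C(f,n)$. Moreover $|g'(x)-g(x)|\leq2\dist(x,X_m)$ for $g'\in C(g,m)$ and $x\in\mathfrak X_\lambda$. Hence a strict inequality $g(x)>a$ that holds at a point of a cylinder holds throughout a smaller cylinder.

\begin{lemma}\label{extension}
Each cylinder $C(f,n)$ contains a functional $g$ with $|g|_m\leq\eta$ for all $m>n$.
\end{lemma}

\begin{proof}
By \eqref{cube} and the Hahn--Banach theorem, a functional of norm at most $1$ on $X_n$ has an extension to $X_{n+1}$ that is bounded by $\eta$ on $Q_{n+1}$. The extension again has norm at most $1$, so we can iterate.
\end{proof}

Now let $W$ be an $\cL_{\infty,\mu}$-space and let $R:W\to\mathfrak X_\lambda$ satisfy $\|R\|\leq1$. Put
\[
\beta=\tfrac12\inf\{\diam R^*(C):C\text{ is a cylinder}\}.
\]
Use Lemma \ref{fact} to get $A:W\to C(K)$ and $B:C(K)\to W^{**}$ with $\|A\|\leq1$, $\|B\|\leq\mu$ and $BAw=w$. For $g\in\mathfrak X_\lambda^*$ let $\nu_g=B^*R^*g$. This is a measure on $K$ that depends linearly on $g$ and satisfies
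\begin{equation}\label{measure}
\|\nu_g\|\leq\mu\|R^*g\|,\qquad\int Aw\,d\nu_g=g(Rw)\quad(w\in W).
\end{equation}

\begin{lemma}\label{spike}
Given a cylinder $C$, a finite positive measure $\nu$ on $K$ and $\e>0$, there are a cylinder $C'\subset C$ and an open set $U\subset K$ such that $\nu(U)<\e$ and $|\nu_g|(U)>\beta-\e$ for all $g\in C'$.
\end{lemma}

\begin{proof}
We construct cylinders $C_s$, indexed by finite sequences of signs, with $C_\emptyset=C$. Given $C_s$, choose $g^+,g^-\in C_s$ and $w_s\in B_W$ with $(g^+-g^-)(Rw_s)>2\beta-\e$. Put $a_s=\frac12(g^++g^-)(Rw_s)$, so that $|a_s|\leq1$. Small enough cylinders $C_{s,+1},C_{s,-1}\subset C_s$ around $g^+$ and $g^-$ satisfy
\begin{equation}\label{split}
\theta\,\big(g(Rw_s)-a_s\big)>\beta-\e/2\qquad(g\in C_{s,\theta},\ \theta=\pm1).
\end{equation}
For $\sigma\in\{-1,1\}^N$ write $\sigma|i=(\sigma_1,\dots,\sigma_i)$ and put
\[
\varphi_\sigma=\frac1N\sum_{i=1}^N\sigma_i\,Aw_{\sigma|i-1},\qquad b_\sigma=\frac1N\sum_{i=1}^N\sigma_i\,a_{\sigma|i-1}.
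\]
In both sums the terms are bounded by $1$, and they are orthogonal as functions of $\sigma$ (at each point of $K$, for the first sum). Averaging over $\sigma$, we find one $\sigma$ such that
\[
b_\sigma^2+\int\varphi_\sigma^2\,d\nu\leq\frac cN,\qquad\text{where }c=1+\nu(K).
\]
The set $U=\{|\varphi_\sigma|>N^{-1/4}\}$ then has $\nu(U)\leq cN^{-1/2}$. If $g\in C_\sigma$, average \eqref{split} along the branch $\sigma$ and use \eqref{measure} to get
\[
\beta-\frac\e2-\sqrt{\frac cN}<\int\varphi_\sigma\,d\nu_g\leq|\nu_g|(U)+\mu N^{-1/4}.
\]
It suffices to take $N$ large and $C'=C_\sigma$.
\end{proof}

\begin{theorem}\label{pitt}
If $1\leq\mu<\lambda$, then every operator from an $\cL_{\infty,\mu}$-space into $\mathfrak X_\lambda$ is compact.
\end{theorem}

\begin{proof}
We keep the notation above. It is enough to prove that $\beta=0$. Indeed, let $g\in C(f,n)$ be as in Lemma \ref{extension}. For every $h\in X_n^\perp$ with $\|h\|\leq1$, both functionals $g\pm(1-\eta)h$ belong to $C(f,n)$. Hence
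\[
2(1-\eta)\sup_{w\in B_W}\dist(Rw,X_n)\leq\diam R^*(C(f,n)).
\]
If $\beta=0$, the bounded set $R(B_W)$ is thus arbitrarily close to finite dimensional subspaces, and $R$ is compact.

Fix $t$ with $\mu<t<\lambda$, a number $\e>0$ and a cylinder $C=C(f,n_0)$. By Lemma \ref{extension} we may assume that $|f|_m\leq\eta$ for $m>n_0$. We choose inductively integers $n_0<n_1<\cdots$, functionals $g_j\in C$ and open sets $U_j\subset K$ such that, writing $\nu_j=\nu_{g_j}$,
\begin{enumerate}
\item[(i)] $|g_j|_m\leq\eta$ if $n_0<m\leq n_{j-1}$ or $m>n_j$;
\item[(ii)] $|\nu_j|(U_j)>\beta-\e$ and $\sum_{i<j}|\nu_i|(U_j)<2^{-j}\e$.
\end{enumerate}
At step $j$, apply Lemma \ref{spike} to the cylinder $C(f,n_{j-1})$, the measure $\sum_{i<j}|\nu_i|$ and the number $2^{-j}\e$. This gives $U_j$ and a cylinder $C(g,n_j)\subset C(f,n_{j-1})$, where we may take $n_j>n_{j-1}$. Then choose $g_j\in C(g,n_j)$ by Lemma \ref{extension}.

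The sets $E_j=U_j\setminus\bigcup_{l>j}U_l$ are disjoint, and $|\nu_j|(E_j)>\beta-2\e$ by (ii). The measures $\nu_j$ are uniformly bounded. By Rosenthal's lemma \cite[Lemma I.4.1]{DU} we can pass to a subsequence, indexed in the same way, for which $\sum_{l\neq j}|\nu_j|(E_l)<\e$ for all $j$. Put
\[
u=\frac1N\sum_{j=1}^Ng_j,\qquad v=\frac1N\sum_{j=N+1}^{2N}g_j .
\]
Estimating $\nu_u-\nu_v$ on the sets $E_1,\dots,E_{2N}$ and using \eqref{measure}, we obtain
\begin{equation}\label{far}
\mu\|R^*(u-v)\|\geq\|\nu_u-\nu_v\|\geq2(\beta-3\e).
\end{equation}

By (i), for each $m>n_0$ there is at most one $j$ with $|g_j|_m>\eta$. Thus $|u|_m$ and $|v|_m$ are at most $\eta+1/N$. Since $t\eta<1$, we can fix $N$ with $t(\eta+1/N)\leq1$. Consider
\[
h^+=\frac{1+t}2\,u+\frac{1-t}2\,v,\qquad h^-=\frac{1-t}2\,u+\frac{1+t}2\,v .
\]
The two coefficients have sum $1$, so $h^\pm$ agree with $f$ on $X_{n_0}$. Their absolute values have sum $t$, so $|h^\pm|_m\leq1$ for $m>n_0$. Therefore $h^\pm\in C$. As $h^+-h^-=t(u-v)$, inequality \eqref{far} gives
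\[
\diam R^*(C)\geq\frac{2t}\mu(\beta-3\e).
\]
Since $C$ and $\e$ were arbitrary, $\beta\geq(t/\mu)\beta$. But $t>\mu$ and $\beta\leq1$, so $\beta=0$.
\end{proof}

A compact operator cannot be onto an infinite dimensional Banach space, and we conclude:

\begin{corollary}
For $1\leq\mu<\lambda$ the space $\mathfrak X_\lambda$ is not isomorphic to a quotient of an $\cL_{\infty,\mu}$-space. In particular $\Lambda_\infty(\mathfrak X_\lambda)=\lambda$ for every $\lambda>1$. No $\cL_\infty$-space, separable or not, has all separable $\cL_\infty$-spaces as quotients, and hence none contains complemented copies of all of them.
\end{corollary}

\noindent\textbf{Question.} Is $\Lambda_p$ bounded on the separable $\cL_p$-spaces when $1<p<\infty$ and $p\neq2$? The lower bounds proved here for $p=1$ and $p=\infty$ apply to every space containing the given one as a complemented subspace. No argument of that type can work in the reflexive range, where each separable $\cL_p$-space is isomorphic to a complemented subspace of $L_p$.

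\end{document}
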